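\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{cns}[thm]{Construction}

\newcommand{\af}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sm}{\sigma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Lt}{\mathtt{Lt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\QT}{\operatorname{QT}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trpc}{tracial Rokhlin property with comparison}
\newcommand{\ntrp}{naive tracial Rokhlin property}
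\newcommand{\prk}{partial Rokhlin property}

\title[The tracial Rokhlin property without comparison]{Compact Group Actions
with the Tracial Rokhlin Property without Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which hypotheses are needed in the permanence theorem of
Mohammadkarimi and Phillips for compact group actions with the \trpc.
For compact Lie groups, we show that simplicity, Property~(SP), the Popa
property, infiniteness, and pure infiniteness pass to the fixed point algebra
as soon as there are nonzero Rokhlin towers, with no condition on the
remainder. For all groups, one of the four conditions on the remainder implies
the other three. In particular, the whole theorem holds for finite group
actions with the tracial Rokhlin property.
Both classes of groups are optimal. The \ntrp{} forces simplicity of the
crossed product exactly when the group is Lie, and it preserves tracial rank
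zero, $\cZ$-stability of nuclear algebras, or strict comparison exactly when
the group is finite. We also show, for every infinite group, that nuclearity
cannot be removed from the theorem on $\cZ$-stability.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Rokhlin property for compact groups is due to Hirshberg and
Winter~\cite{HW}, and Gardella~\cite{Ga} showed that it lets much of the
structure of a C*-algebra pass to the fixed point algebra. For finite groups,
the tracial Rokhlin property of Phillips~\cite{P1} allows the Rokhlin tower to
miss a small projection, and is far more common.

Mohammadkarimi and Phillips~\cite{MP} combined the two ideas. Their \trpc,
for an action $\af$ of a compact group $G$ on a simple C*-algebra $A$, asks for
approximately central towers supported on invariant projections $p$ such that
\begin{itemize}
\item[(R1)] $1-p \precsim_A x$,
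\item[(R2)] $1-p \precsim_{A^\af} y$,
\item[(R3)] $1-p \precsim_{A^\af} p$,
\item[(R4)] $\|pxp\| > 1-\ep$,
\end{itemize}
for prescribed $x \in A_+$ of norm one, nonzero $y \in (A^\af)_+$, and $\ep>0$.
Their main theorem says that $A^\af$ and $C^*(G,A,\af)$ are then simple, and
that $A^\af$ inherits Property~(SP), the Popa property, infiniteness, pure
infiniteness, tracial rank zero or at most one, tracial $\cZ$-stability, and,
for nuclear $A$, $\cZ$-stability. In the stably finite case it also gives
$\rc(A^\af) \leq \rc(A)$. Tian and Fang~\cite{TF} added stable rank one and real
rank zero, pureness is treated in~\cite{ABMPS}, and a version with positive
elements in place of projections is in~\cite{FT}.

All of this work assumes (R2) and (R3), or analogs of them. The direct
translation of the definition for finite groups, called the \ntrp, has only
(R1) and (R4). In~\cite{MP} and~\cite{MP2} it is left open whether the two
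properties differ, even for finite groups, and whether the naive one has any
of the consequences above. We settle both questions. We say that $\af$ has the
\emph{\prk} if it has towers with $p \neq 0$, none of (R1)--(R4) being required
(Definition~\ref{D_Tower}).

\begin{thm}\label{T_A}
Let $\af$ be an action of a compact Lie group $G$ on an infinite dimensional
simple separable unital C*-algebra $A$. Assume that $\af$ has the \prk.
Then $A^\af$ and $C^*(G,A,\af)$ are simple and stably isomorphic.
Each of Property~(SP), infiniteness, stable finiteness, and pure infiniteness
holds for $A^\af$ if and only if it holds for $A$. If $A$ is a Popa algebra,
so is $A^\af$.
\end{thm}

\begin{thm}\label{T_B}
Let $A$ be as above, and let $\af$ be an action on $A$ of a second countable
compact group $G$. Each of the following implies the \trpc, and hence all
conclusions of the main theorem of~\cite{MP}.
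\begin{enumerate}
\item There are towers with $p \neq 0$ satisfying (R2).
\item $G$ is finite and $\af$ has the tracial Rokhlin property.
\item $G$ is Lie, $A$ is purely infinite, and $\af$ has the \prk.
\item $G$ is Lie, $A$ is stably finite, $\af$ has the \ntrp, and $A^\af$ has
strict comparison.
\end{enumerate}
\end{thm}

Part~(2) was known when $A$ is purely infinite, or stably finite with
$\rc(A)<1$ (Propositions 5.6 and 5.3 of~\cite{MP}), and was expected there to
fail in general. One would like to go on and prove the whole main theorem
of~\cite{MP} from the \ntrp, for all groups and without nuclearity. This is
false, and the restrictions on $G$ above cannot be relaxed for even one group.

\begin{thm}\label{T_C}
Let $G$ be a second countable compact group.
\begin{enumerate}
\item If $G$ is infinite, it has an action with the \ntrp{} on a $\cZ$-stable
simple unital AH~algebra with tracial rank zero, for which $A^\af$ and the
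crossed product are simple, but $\rc(A^\af)=\infty$ and $A^\af$ has neither
stable rank one nor real rank zero.
\item If $G$ is not Lie, it has an action with the \ntrp{} on an algebra of
the same kind for which $A^\af$ has a character. It also has such an action on
$\mathcal{O}_2$ for which the fixed point algebra is not simple.
\item If $G$ is infinite, it has an action with the \trpc{} on a $\cZ$-stable
simple separable unital C*-algebra for which neither $A^\af$ nor the crossed
product is $\cZ$-stable.
\end{enumerate}
\end{thm}

We do not consider the analog of~(3) for finite groups.

The averaging homomorphism in Lemma~\ref{L_Avg} is that of~\cite{Ga}
and~\cite{MP}. Direct systems with one Rokhlin summand and one small summand
appear in Section~8 of~\cite{MP}. The closest earlier result to
Theorem~\ref{T_C}(1) is Hirshberg's action of the circle on a classifiable
C*-algebra whose crossed product is simple and not $\cZ$-stable~\cite{Hi}. What
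is added here is the \ntrp, and the range of groups. Our Euler class obstruction
is Villadsen's~\cite{Vi}. The use of a free group in Theorem~\ref{T_C}(3)
is adapted from Niu and Wang~\cite{NW}.

Section~\ref{S_Partial} introduces the \prk. Sections \ref{S_Simple}
and~\ref{S_Perm} prove Theorem~\ref{T_A}, and Section~\ref{S_Naive} proves
Theorem~\ref{T_B}. Section~\ref{S_Cns} gives one construction in three
versions, from which Theorem~\ref{T_C} is deduced in Section~\ref{S_Non}.

We end the introduction with conventions. Until Section~\ref{S_Cns}, $G$ is a
second countable compact group with normalized Haar measure, and $\af$ is a
continuous action of $G$ on an infinite dimensional simple separable unital
C*-algebra $A$. Lie groups may be disconnected or finite. Representations of
compact groups are unitary, and finite dimensional unless they are regular.
The action of $G$ on $C(G)$ by left translation is $\Lt$. We put
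$A_\infty = l^\infty(\mathbb{N},A)/c_0(\mathbb{N},A)$, and $A_{\infty,\af}$ is
the image in $A_\infty$ of the sequences on which $G$ acts continuously.
The normalized $2$-quasitraces on a unital algebra $B$ form the set $\QT(B)$.

Cuntz subequivalence over $B$ is written $\precsim_B$. If $a,b \geq 0$ and
$\|a-b\|<\ep$, then $(a-\ep)_+ \precsim b$. For a projection $q$, the relation
$q \precsim b$ is equivalent to $\|v^*bv-q\|<1$ for some $v$, and to $v^*bv=q$
for some $v$. In a simple C*-algebra, finitely many nonzero positive elements
Cuntz dominate a common nonzero positive element. If the algebra is not of
Type~I, then for every $k$ and every nonzero $b \geq 0$ there is a nonzero
$x \geq 0$ with $1_k \otimes x \precsim b$. These last two facts are Lemmas 2.6
and~2.4 of~\cite{P2}.

\section{The partial Rokhlin property}\label{S_Partial}

\begin{dfn}\label{D_Tower}
Let $F \subseteq A$ and $S \subseteq C(G)$ be finite, and let $\ep>0$. An
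\emph{$(F,S,\ep)$-tower} is a nonzero projection $p \in A^\af$ together with a
unital completely positive map $\ph \colon C(G) \to pAp$ such that
\[
\|\ph(ff')-\ph(f)\ph(f')\|<\ep, \quad \|[\ph(f),a]\|<\ep, \quad
\sup_{g \in G}\|\ph(\Lt_g f)-\af_g(\ph(f))\|<\ep
\]
for $f,f' \in S$ and $a \in F$. The action has the \emph{\prk} if such towers
exist for all $F$, $S$, and $\ep$.

It has the \emph{\trpc} (Definition~2.4 of~\cite{MP}) if, for all $x$ and $y$
as in the introduction, they can be chosen to satisfy (R1)--(R4). It has the
\emph{\ntrp} (Definition~5.1 of~\cite{MP}) if they can be chosen to satisfy
(R1) and (R4).
\end{dfn}

Requiring $p \neq 0$ does not alter the last two definitions, because of (R4).

\begin{dfn}
A \emph{Rokhlin sequence} consists of nonzero projections $p_n \in A^\af$ and
equivariant unital completely positive maps $\ph_n \colon C(G) \to p_nAp_n$
which induce a homomorphism $\ph \colon C(G) \to A_\infty \cap A'$. We write
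$p=\ph(1)$.
\end{dfn}

Take towers for increasing finite sets with dense unions and for
$\ep = 1/n$, and replace $\ph_n$ by
$\int_G \af_g^{-1} \circ \ph_n \circ \Lt_g \, dg$. This produces a Rokhlin
sequence with the same projections and the same induced map $\ph$.
Conversely, the late terms of a Rokhlin sequence are $(F,S,\ep)$-towers.

For $a \in A$ define $\kappa(a) \in C(G,A)$ by $\kappa(a)(g)=\af_g(a)$. The map
$\kappa$ is a unital homomorphism into the fixed point algebra of
$\Lt \otimes \af$.

\begin{lem}\label{L_Avg}
Given a Rokhlin sequence, there is a homomorphism
$\Theta \colon C(G,A) \to pA_\infty p$ with $\Theta(f \otimes a)=\ph(f)a$.
The homomorphism $\Psi=\Theta \circ \kappa$ takes values in $(A^\af)_\infty$,
and $\Psi(a)=pa$ for $a \in A^\af$. Moreover, if $a \in A$ and $(b_n)$
represents $\Psi(a)$, then
\begin{equation}\label{E_Norm}
\lim_{n \to \infty}\|b_n\| = \lim_{n \to \infty}\|p_nap_n\| = \|a\|.
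\end{equation}
\end{lem}

\begin{proof}
The homomorphisms $\ph$ and $a \mapsto pa$ have commuting ranges, which gives
$\Theta$. Both are equivariant with values in $A_{\infty,\af}$, so the same
holds for $\Theta$. Thus $\Psi(a)$ is an invariant element of $A_{\infty,\af}$,
and averaging a lift shows that it is in $(A^\af)_\infty$. For $a \in A^\af$ we
have $\kappa(a)=1 \otimes a$.

After restriction to any infinite set of indices, $\Psi$ and $a \mapsto pa$
are still nonzero homomorphisms. They are isometric since $A$ is simple.
So both sequences in~\eqref{E_Norm} have upper limit $\|a\|$ along every
subsequence.
\end{proof}

In particular, (R4) holds for the late terms of every Rokhlin sequence. The
next two lemmas will dispose of (R1).

\begin{lem}\label{L_Pure}
For every nonzero $x \in A_+$ there is a pure state $\omega$ on $A$ with
$\omega(\af_g(x))>0$ for all $g \in G$.
\end{lem}

\begin{proof}
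Assume $\|x\|=1$. Let $x_1,\ldots,x_m$ be $\frac14$-dense in the compact orbit
$X$ of $x$, and represent $A$ irreducibly on a Hilbert space. As $A$ contains no
nonzero compact operator, the spectral subspace of $x_j$ for $(\frac34,1]$ is
infinite dimensional. An orthonormal sequence converges weakly to zero,
uniformly on compact sets of vectors. We can therefore choose unit vectors
$\xi_1,\ldots,\xi_m$, one after another, with
$\langle x_j\xi_j,\xi_j \rangle \geq \frac34$ and
$|\langle z\xi_i,\xi_j \rangle|<1/(4m^2)$ for $i<j$ and $z \in X$. Then
$\xi=\sum_j \xi_j$ satisfies
$\langle z\xi,\xi \rangle \geq \frac34-\frac14-\frac14>0$ for $z \in X$. Take the
vector state of $\xi/\|\xi\|$.
\end{proof}

\begin{lem}\label{L_Dom}
If $\af$ has the \prk, then for every nonzero $x \in A_+$ there is a nonzero
$y \in (A^\af)_+$ with $y \precsim_A x$.
\end{lem}

\begin{proof}
Let $\omega$ be as in Lemma~\ref{L_Pure}, and put $h(g)=\omega(\af_g^{-1}(x))$
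and $c=\min h>0$. Pure states can be excised (Proposition~2.2 of~\cite{AAP}),
and the orbit of $x$ is compact. So there is $z \in A_+$ with $\|z\|=1$ and
$\|z\af_g^{-1}(x)z-h(g)z^2\| \leq c/4$ for all $g$. The function
$w(g)=h(g)^{-1/2}\af_g(z)$ satisfies
$\|w(1 \otimes x)w-\kappa(z^2)\| \leq \frac14$ in $C(G,A)$. Hence
\[
\|\Theta(w)x\Theta(w)-\Psi(z^2)\| \leq \tfrac14.
\]
Represent $\Psi(z^2)$ by positive elements $b_n \in A^\af$. For large $n$, the
element $y=(b_n-\frac12)_+$ satisfies $y \precsim_A x$, and it is nonzero
by~\eqref{E_Norm}.
\end{proof}

\section{Simplicity of the fixed point algebra and the crossed
product}\label{S_Simple}

We first reduce simplicity to fullness of the Rokhlin projections. Then we
show that for Lie groups fullness is automatic. Throughout the section,
$(p_n,\ph_n)$ is a Rokhlin sequence.

\begin{lem}\label{L_Ideal}
Every nonzero ideal $J$ of $A^\af$ contains $p_n$ for all large $n$.
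\end{lem}

\begin{proof}
Take a nonzero $y \in J_+$, and write $1=\sum_j a_j^*ya_j$ with finitely many
$a_j \in A$. Applying $\Psi$ gives $p=\sum_j \Psi(a_j)^*y\Psi(a_j)$. So the
distance from $p_n$ to $J$ tends to zero. A projection at distance less than
one from $J$ belongs to $J$.
\end{proof}

\begin{prp}\label{P_Simple}
The following conditions are equivalent, and they imply that $A^\af$ is stably
isomorphic to $C^*(G,A,\af)$.
\begin{enumerate}
\item $A^\af$ is simple.
\item $p_n$ is full in $A^\af$ for infinitely many $n$.
\item $(\End(\Hi_\sm) \otimes A)^{\Ad\sm \otimes \af}$ is simple for every
nonzero representation $\sm$ of $G$.
\item $C^*(G,A,\af)$ is simple.
\end{enumerate}
\end{prp}

\begin{proof}
Clearly (1) implies~(2). Assume~(2). The pairs
$(1 \otimes p_n,1 \otimes \ph_n)$ form a Rokhlin sequence for
$\Ad\sm \otimes \af$. If $p_n$ is full in $A^\af$, then $1 \otimes p_n$ is full in
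the algebra in~(3), which contains $1 \otimes A^\af$ unitally. So
Lemma~\ref{L_Ideal} gives~(3).

The crossed product is the fixed point algebra of
$\mathcal{K}(L^2(G)) \otimes A$, with $G$ acting on the first factor through the
regular representation. By the Peter--Weyl Theorem it is the closure of an
increasing union of algebras as in~(3), so (3) implies~(4). The constant
functions give a corner isomorphic to $A^\af$. Thus (4) implies~(1) and,
by~\cite{Br}, stable isomorphism.
\end{proof}

\begin{ntn}\label{N_pi}
When $G$ is Lie, we fix a faithful representation $\pi \colon G \to U(d)$ which
is equivalent to its conjugate and contains the trivial representation at least
twice. By the Stone--Weierstrass Theorem, every irreducible representation
occurs in a tensor power of $\pi$. Because of the trivial summands, every
representation is contained in $\pi^{\otimes m}$ for large $m$.

A projection $e \in M_k(A^\af)$ is called \emph{absorbing} if there is a unitary
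$u \in M_d \otimes eM_k(A)e$ such that
\begin{equation}\label{E_Abs}
(\id \otimes \af_g)(u)=(\pi(g)^* \otimes 1)u \qquad (g \in G).
\end{equation}
\end{ntn}

It is enough to have an invertible element $c$ satisfying~\eqref{E_Abs}, since
then $c^*c$ is invariant and $u=c(c^*c)^{-1/2}$ will do. Direct sums of
absorbing projections are absorbing.

\begin{lem}\label{L_Abs}
If $G$ is Lie, then $p_n$ is absorbing for all large $n$.
\end{lem}

\begin{proof}
Regard $\pi$ as a unitary in $M_d \otimes C(G)$. Then
$(\id \otimes \Lt_g)(\pi)=(\pi(g)^* \otimes 1)\pi$, so
$(\id \otimes \ph_n)(\pi)$ satisfies~\eqref{E_Abs}. For large $n$ this element
is invertible in $M_d \otimes p_nAp_n$.
\end{proof}

The point of the next proof is that one unitary, which need not be
approximately central, generates unitaries for all tensor powers of $\pi$.

\begin{lem}\label{L_Full}
If $G$ is Lie, every nonzero absorbing projection $e \in A^\af$ is full in
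$A^\af$.
\end{lem}

\begin{proof}
Since $A$ is simple, there are $a_1,\ldots,a_l \in eA$ with $\sum_j a_j^*a_j$
invertible. After a small perturbation, they lie in a finite dimensional
invariant subspace of $eA$. Choose an orthonormal basis of this subspace for an
invariant inner product, and arrange it as a column $b$. Then $b^*b$ is
invertible, since it dominates a positive multiple of $\sum_j a_j^*a_j$. Also,
applying $\af_g$ entrywise, $\af_g(b)=\sm(g)^*b$ for some representation $\sm$.
Multiplying $b$ by an isometric intertwiner, we may assume that
$\sm=\pi^{\otimes m}$.

Let $u$ be as in~\eqref{E_Abs}, and let $u_j \in M_d^{\otimes m} \otimes eAe$ be
$u$ with its matrix part in position $j$. A scalar matrix in position $j$
commutes with $u_i$ for $i \neq j$. So the unitary $U=u_1u_2 \cdots u_m$
satisfies $\af_g(U)=\pi^{\otimes m}(g)^*U$. The column $c=U^*b$ is therefore
invariant. Its entries are in $eA^\af$, and $c^*c=b^*b$ is invertible.
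\end{proof}

\begin{thm}\label{T_Simple}
If $G$ is Lie and $\af$ has the \prk, then $A^\af$ and $C^*(G,A,\af)$ are simple
and stably isomorphic.
\end{thm}

\begin{proof}
Lemmas \ref{L_Abs} and~\ref{L_Full} verify Proposition~\ref{P_Simple}(2).
\end{proof}

\section{Permanence properties}\label{S_Perm}

A simple separable unital C*-algebra is a \emph{Popa algebra} if for every
finite subset $F$ and every $\ep>0$ it has a finite dimensional subalgebra $B$,
with identity $q \neq 0$, such that $\|[q,a]\|<\ep$ and
$\operatorname{dist}(qaq,B)<\ep$ for $a \in F$. Together with
Theorem~\ref{T_Simple}, the following result proves Theorem~\ref{T_A}.

\begin{thm}\label{T_Perm}
Let $G$ be arbitrary. Assume that $\af$ has the \prk{} and that $A^\af$ is
simple. Then:
\begin{enumerate}
\item $A^\af$ is infinite dimensional.
\item $A^\af$ has Property~(SP), or is purely infinite, if and only if the same
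is true of $A$.
\item For every $k$, $M_k(A^\af)$ is infinite if and only if $M_k(A)$ is.
\item If $A$ is a Popa algebra, so is $A^\af$.
\end{enumerate}
\end{thm}

\begin{proof}
If $A^\af$ were finite dimensional, $(A^\af)_\infty$ would be subhomogeneous.
It contains $\Psi(A) \cong A$, so (1) holds.

Let $y \in (A^\af)_+$ be nonzero, and suppose that $q \in \overline{yAy}$ is a
nonzero projection. Write $q=v^*yv$ with $v \in A$. Then
$\Psi(q)=\Psi(v)^*y\Psi(v)$. Represent $\Psi(q)$ by projections
$q_n \in A^\af$. For large $n$ we have $q_n \neq 0$ and
$q_n \precsim_{A^\af} y$, so $\overline{yA^\af y}$ contains a projection
equivalent to $q_n$.

Suppose in addition that $s \in qAq$ satisfies $s^*s=q \neq ss^*$. Represent
$\Psi(s)$ by elements $s_n \in q_nA^\af q_n$. Then $\|q_n-s_n^*s_n\| \to 0$, while
$\|q_n-s_ns_n^*\| \to 1$ by~\eqref{E_Norm}. For large $n$, therefore, $s_n$ is left
invertible but not invertible in $q_nA^\af q_n$, and $q_n$ is infinite. This shows
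that both properties in~(2) pass to $A^\af$. They pass back to $A$ by
Lemma~\ref{L_Dom}. The same argument, applied to $\id_{M_k} \otimes \af$ with
$q=1$, gives the nontrivial implication in~(3).

For~(4), let $F \subseteq A^\af$ be finite, let $\ep>0$, and choose
$B \subseteq A$ and $q$ as in the definition. Lift $\Psi|_B$ to homomorphisms
$\psi_n \colon B \to A^\af$. For $a \in F$ we have $[\Psi(q),a]=\Psi([q,a])$ and
$\Psi(q)a\Psi(q)=\Psi(qaq)$. So for large $n$ the algebra $\psi_n(B)$, with
identity $\psi_n(q) \neq 0$, has the required properties in $A^\af$.
\end{proof}

By Proposition~\ref{P_Simple}, the crossed product also inherits Property~(SP),
pure infiniteness, and the existence of an infinite projection.

\section{The naive tracial Rokhlin property}\label{S_Naive}

We now prove Theorem~\ref{T_B}. To obtain (R3), we fill the remainder of one
tower with a second tower, as in the usual exhaustion proofs of Rokhlin
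theorems for von Neumann algebras.

\begin{thm}\label{T_One}
Suppose that for all $F$, $S$, $\ep$, and every nonzero $y \in (A^\af)_+$ there is
an $(F,S,\ep)$-tower with $1-p \precsim_{A^\af} y$. Then $\af$ has the \trpc.
\end{thm}

\begin{proof}
If $J$ is a nonzero ideal of $A^\af$, the hypothesis gives a Rokhlin sequence with
$1-p_n \in J$ for all $n$. By Lemma~\ref{L_Ideal}, $1 \in J$. So $A^\af$ is simple.

Let $x$ and $y$ be given, and fix a Rokhlin sequence $(p_n,\ph_n)$. By
Lemma~\ref{L_Dom} and simplicity, there are nonzero $y_n \in (A^\af)_+$ with
\[
y_n \precsim_A x, \qquad y_n \precsim_{A^\af} y, \qquad
y_n \precsim_{A^\af} p_n.
\]
Choose a second Rokhlin sequence $(q_n,\psi_n)$ with
$1-q_n \precsim_{A^\af} y_n$. By putting $p_n$ in the $n$-th finite set, we
arrange that the induced homomorphism $\psi$ commutes with $p$.

The elements $c_n=(1-p_n)q_n(1-p_n)$ satisfy $\|c_n^2-c_n\| \to 0$. Discarding
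finitely many terms, we assume that their spectra miss $[\frac14,\frac34]$. Let
$r_n \leq 1-p_n$ be the spectral projection of $c_n$ for $(\frac34,1]$, and let
$t_n$ be the inverse square root of $r_nc_n$ in $r_nA^\af r_n$. Define
\[
p_n'=p_n+r_n, \qquad \ph_n'(f)=\ph_n(f)+t_n\psi_n(f)t_n.
\]
Then $\ph_n' \colon C(G) \to p_n'Ap_n'$ is equivariant, unital, and completely
positive. The induced map is $f \mapsto \ph(f)+(1-p)\psi(f)$, which is a
homomorphism to $A_\infty \cap A'$. So $(p_n',\ph_n')$ is a Rokhlin sequence.

The projection $e_n=1-p_n'$ satisfies
$\|e_nq_ne_n\|=\|e_nc_ne_n\| \leq \frac14$. Hence
\[
e_n \precsim_{A^\af} 1-q_n \precsim_{A^\af} y_n.
\]
Since $p_n \leq p_n'$, this gives (R1), (R2), and (R3) for $p_n'$. Condition (R4)
holds for large $n$ by~\eqref{E_Norm}.
\end{proof}

In particular, the restricted version of the property, defined in~\cite{MP2} by
omitting (R4), is the same as the full version. This answers a question raised
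there.

\begin{cor}\label{C_Fin}
For finite $G$, the tracial Rokhlin property, the \ntrp, and the \trpc{} are
equivalent.
\end{cor}

\begin{proof}
The \ntrp{} implies the tracial Rokhlin property, by perturbing the elements
$\ph(\chi_{\{g\}})$ to orthogonal projections as in the proof of Lemma~2.6
of~\cite{MP}. Proposition~5.2 of~\cite{MP} says that under the tracial Rokhlin
property the Rokhlin projections $p_g$ can be chosen so that $p=\sum_g p_g$ is
invariant and satisfies (R1), (R2), and (R4). Set $\ph(f)=\sum_g f(g)p_g$ and
apply Theorem~\ref{T_One}. The remaining implication is trivial.
\end{proof}

\begin{cor}\label{C_PI}
If $G$ is Lie and $A$ is purely infinite, the \prk{} implies the \trpc.
\end{cor}

\begin{proof}
By Theorems \ref{T_Simple} and~\ref{T_Perm}, $A^\af$ is simple and purely
infinite. So every tower satisfies (R2).
\end{proof}

For the rest of the section $G$ is Lie, $\af$ has the \prk, and we use
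Notation~\ref{N_pi}. Our goal is to show that (R1) makes the remainder small in
all quasitraces of $A^\af$, which are not known in advance to extend to $A$. The
first lemma is a Liouville theorem of Choquet--Deny type; compare~\cite{Bi}.

\begin{lem}\label{L_Liou}
Let $h$ be an additive function from equivalence classes of representations of
$G$ to $[0,\infty)$, with $h(\sm \otimes \pi)=d\,h(\sm)$ for all $\sm$. Then
$h(\sm)=\dim(\sm)h(1)$.
\end{lem}

\begin{proof}
Given $\sm$, write $\pi^{\otimes m} \cong \sm \oplus \sm'$. Then
$h(\sm) \leq d^mh(1)$. So $h(1)=0$ forces $h=0$, and the functions with $h(1)=1$
form a compact convex set for pointwise convergence. By the Krein--Milman
Theorem, we may assume that $h$ is an extreme point of this set. We have
$d^mh=h(\sm \otimes \cdot)+h(\sm' \otimes \cdot)$, and both terms satisfy the
hypotheses. Therefore $h(\sm \otimes \cdot)=h(\sm)h$, that is, $h$ is
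multiplicative.

Let $\chi \geq 0$ be the character of $\sm \otimes \overline{\sm}$. The trivial
representation has multiplicity $\int_G \chi^n$ in the $n$-th tensor power, so
$(h(\sm)h(\overline{\sm}))^n \geq \int_G \chi^n$. Taking $n$-th roots and letting
$n \to \infty$ gives $h(\sm)h(\overline{\sm}) \geq \dim(\sm)^2$. Hence
$h(\sm)+h(\overline{\sm}) \geq 2\dim(\sm)$, with equality only if
$h(\sm)=\dim(\sm)$. The same inequality holds for $\sm'$. Since $\pi$ is
equivalent to its conjugate, the sum of the two inequalities is the equality
$2d^m=2d^m$. So both are equalities.
\end{proof}

\begin{lem}\label{L_Folner}
Let $e,f \in M_k(A^\af)$ be absorbing projections with $e \precsim_A f$. Then
$\tau(e) \leq \tau(f)$ for all $\tau \in \QT(A^\af)$.
\end{lem}

\begin{proof}
Let $V^G(A)$ be the semigroup of equivariant finitely generated projective
Hilbert $A$-modules. Equivalently, it consists of the invariant projections in
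the algebras $\End(\Hi_\sm) \otimes A$, modulo equivalence by invariant partial
isometries. By Theorem~\ref{T_Simple} and Proposition~\ref{P_Simple}(3), $A^\af$ is
a full corner in the fixed point algebra of $\End(\C \oplus \Hi_\sm) \otimes A$.
So $V^G(A)$ is the Murray--von Neumann semigroup of $A^\af$, and $\tau$ defines an
additive map $V^G(A) \to [0,\infty)$. The unitary in~\eqref{E_Abs} is an
equivariant isomorphism $(eA^k)^{\oplus d} \to \Hi_\pi \otimes eA^k$. So
Lemma~\ref{L_Liou} gives
\begin{equation}\label{E_Dim}
\tau([\Hi_\sm \otimes eA^k])=\dim(\sm)\tau(e)
\end{equation}
for all $\sm$, and likewise for $f$.

Let $P_m \subseteq L^2(G)$ be the span of the matrix coefficients of
$\pi^{\otimes m}$, with $G$ acting by left translation. Then
$P_lP_m \subseteq P_{l+m}$ and $\dim(P_m) \leq (m+1)^{d^2}$. Choose
$v \in fM_k(A)e$ whose orbit spans a finite dimensional space and such that
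$v^*v \geq \frac12 e$. Then $\kappa(v) \in P_l \otimes M_k(A)$ for some $l$.
Pointwise multiplication by $\kappa(v)$ is an equivariant module map
\[
T \colon P_m \otimes eA^k \to P_{m+l} \otimes fA^k.
\]
It satisfies
$\langle T\xi,T\xi \rangle=\int_G \xi(g)^*\af_g(v^*v)\xi(g)\,dg
\geq \frac12\langle \xi,\xi \rangle$.
Thus $T(T^*T)^{-1/2}$ is an equivariant isometry onto a direct summand.
By~\eqref{E_Dim},
\[
\dim(P_m)\tau(e) \leq \dim(P_{m+l})\tau(f)
\]
for all $m$. Since $\dim(P_m)$ grows at most polynomially,
$\inf_m \dim(P_{m+l})/\dim(P_m) \leq 1$.
\end{proof}

\begin{thm}\label{T_Trace}
Suppose that $G$ is Lie and $\af$ has the \ntrp. For every $\delta>0$ there is a
Rokhlin sequence with $\tau(1-p_n)<\delta$ for all $n$ and all
$\tau \in \QT(A^\af)$.
\end{thm}

\begin{proof}
Fix a nonzero absorbing projection $q \in A^\af$, with unitary $u$. Since $A^\af$ is
simple, $1=\sum_{j=1}^M c_j^*qc_j$ for some $c_j \in A^\af$. Choose $k>M/\delta$ and
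$x \in A_+$ of norm one with $1_k \otimes x \precsim_A q$. Take a Rokhlin sequence
with $1-p_n \precsim_A x$.

As $(p_n)$ is asymptotically central, there are projections
$e_n \in qA^\af q$ with $\|e_n-q(1-p_n)\| \to 0$. They asymptotically commute with
$qAq$. For large $n$, the element $(1 \otimes e_n)u(1 \otimes e_n)$ is thus
invertible in $M_d \otimes e_nAe_n$, and $e_n$ is absorbing. Also
$e_n \precsim_A 1-p_n$ for large $n$, so $1_k \otimes e_n \precsim_A q$.
Lemma~\ref{L_Folner} gives $\tau(e_n) \leq 1/k$.

Finally, $\bigl\|\sum_j c_j^*e_nc_j-(1-p_n)\bigr\| \to 0$. For large $n$ we get
$1-p_n \precsim_{A^\af} 1_M \otimes e_n$, so $\tau(1-p_n) \leq M/k<\delta$ for all
$\tau$. Discard the other terms.
\end{proof}

The next corollary completes the proof of Theorem~\ref{T_B}. It also shows that,
for Lie groups, the hypothesis in the regularity results of~\cite{MP} is
necessary.

\begin{cor}\label{C_Nec}
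Suppose that $G$ is Lie, $A$ is stably finite, and $\af$ has the \ntrp. If
$A^\af$ has strict comparison, then $\af$ has the \trpc.

Consequently, suppose that $A$ has one of the following properties: strict
comparison, tracial rank zero, tracial rank at most one, tracial
$\cZ$-stability, or nuclearity together with $\cZ$-stability. Then $A^\af$ has
the same property if and only if $\af$ has the \trpc.
\end{cor}

\begin{proof}
Let $y \in (A^\af)_+$ be nonzero. By simplicity,
$\delta=\inf_{\tau \in \QT(A^\af)} d_\tau(y)>0$. Theorem~\ref{T_Trace} and strict
comparison give a Rokhlin sequence with $1-p_n \precsim_{A^\af} y$, and
Theorem~\ref{T_One} applies.

For infinite dimensional simple separable unital algebras, each listed property
implies strict comparison (Theorem~5.4 of~\cite{Li}, and Proposition~2.2 and
Theorem~3.3 of~\cite{HO}). This gives one direction of the second statement. The
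other is Theorems 4.8, 4.18, 4.19, and Corollary~4.25 of~\cite{MP}.
\end{proof}

\section{A direct limit construction}\label{S_Cns}

From now on $G$ is an infinite second countable compact group, and $A$ and $\af$
are to be constructed. Each algebra in our direct system has a large summand
containing a Rokhlin tower, and a small summand induced from a subgroup. The
small summands become highly divisible in the limit, but part of their fixed
point algebras is carried along with multiplicity one.

\begin{ntn}\label{N_Groups}
If $G$ is Lie, choose a circle subgroup $\mathbb{T} \subseteq G$. Let
$K_n \subseteq \mathbb{T}$ be the subgroup of order $2^{n-1}$, and put
$N_n=\{1\}$.

If $G$ is not Lie, it has an infinite closed totally disconnected subgroup $H$
(Corollary~3.4 of~\cite{DS}). Put $K_n=H$. Choose closed normal subgroups
$G=N_1 \supseteq N_2 \supseteq \cdots$ with trivial intersection such that each
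$G/N_n$ is Lie. The image of $H$ in $G/N_n$ is finite. Passing to a subsequence,
we assume that the groups $H \cap N_n$ are distinct.

In both cases put $L_n=K_n \cap N_n$ and $\Gamma_n=K_n/L_n$. The groups $\Gamma_n$
are finite, and $\Gamma_1$ is trivial. For an action $\gamma$ of $\Gamma_n$ on a
C*-algebra $C$, let
\[
I_n(C)=\bigl\{a \in C(G/N_n,C) \colon a(gk)=\gamma_k^{-1}(a(g))
\text{ for } g \in G,\ k \in K_n\bigr\}.
\]
The group $G$ acts on $I_n(C)$ by left translation. The fixed points are the
constant functions with values in $C^{K_n}$.
\end{ntn}

In the non-Lie case, let $W_n \subseteq \ell^2(H/L_{n+1})$ be the space of functions
with sum zero over each coset of $L_n$. It is a nonzero representation of
$\Gamma_{n+1}$ with no nonzero $L_n$-fixed vector, and $C(H/L_n)$ acts faithfully on it
by multiplication. The associated vector bundle over the compact manifold
$G/N_{n+1}H$ becomes trivial on the finite cover $G/N_{n+1}$. By the Chern character,
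its reduced K-theory class is torsion. A suitable multiple is therefore stably
trivial and of rank greater than the dimension of the base, hence trivial.
Choose $M \geq n$ for which the $M$-fold multiple is trivial, and put
$Q_n=\C \oplus W_n^{\oplus M}$. Then
\begin{equation}\label{E_Triv}
I_{n+1}(\End(Q_n)) \text{ contains a unital copy of } M_{\dim(Q_n)},
\text{ and } \dim(Q_n)>n.
\end{equation}

Let $E$ be a finitely generated projective Hilbert module over a unital
C*-algebra, with an action of $\Gamma_n$ by unitary module maps. Define a module
with an action of $\Gamma_{n+1}$ by
\[
\Lambda_n(E)=
\begin{cases}
\{\xi \colon K_{n+1} \to E \mid \xi(kh)=h^{-1}\xi(k) \text{ for } h \in K_n\}
 & \text{if $G$ is Lie}, \\
E \otimes Q_n & \text{otherwise}.
\end{cases}
\]
We let $a \in I_n(\End(E))$ act on $\Lambda_n(E)$ by $(a\xi)(k)=a(k)\xi(k)$ in the first
case, and as $a(1) \otimes 1$ in the second. This action is
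$K_{n+1}$-equivariant. In both cases there is an identification of fixed submodules
\begin{equation}\label{E_Fix}
\Lambda_n(E)^{K_{n+1}}=E^{K_n},
\end{equation}
compatible with the action of $\End(E)^{K_n}$. In the second case this holds because
$(E \otimes W_n)^{L_n}=0$.

\begin{cns}\label{Cns}
We inductively define unital C*-algebras $R_1 \subseteq R_2 \subseteq \cdots$, finitely
generated projective Hilbert $R_n$-modules $E_n$ with actions of $\Gamma_n$, and
integers $r_n \geq 1$. We put
\[
A_n=I_n(\End(E_n)) \oplus C(G/N_n,M_{r_n}), \qquad p_n=(0,1) \in A_n,
\]
and write $\af$ for the action by left translation on each $A_n$. Start with $r_1=1$
and $E_1=R_1$. Given stage $n$, set $s_n=n \cdot \rank(\Lambda_n(E_n))$. There are three
ways to choose $R_{n+1}$, an $R_{n+1}$-module $X_n$ of rank one, and a representation
$V_n$ of $\Gamma_{n+1}$.
\begin{itemize}
\item[(I)] $R_1=C(D)$, with $D$ the closed unit disk, and
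$R_{n+1}=R_n \otimes C(\C P^{nr_ns_n})$. The module $X_n$ consists of the sections of
the pullback $\eta_n$ of the tautological line bundle on the last factor, and
$V_n=\ell^2(\Gamma_{n+1})$.
\item[(II)] (Only for $G$ not Lie.) $R_n=X_n=\C$ and $V_n=W_n$.
\item[(III)] $R_n=X_n=C^*(\mathbb{F}_2)$, the full C*-algebra of the free group, and
$V_n=\ell^2(\Gamma_{n+1})$.
\end{itemize}
Rank means the rank of a vector bundle in~(I), and of a free module in (II)
and~(III). Define
\[
E_{n+1}=\bigl(\Lambda_n(E_n) \otimes_{R_n} R_{n+1}\bigr) \oplus
\bigl(V_n \otimes \C^{r_n} \otimes \C^{s_n} \otimes X_n\bigr).
\]
On the second summand, $\Gamma_{n+1}$ acts through $V_n$ only. For $(a,b) \in A_n$, let $a$
act on the first summand as above. The second summand consists of functions of
$k \in \Gamma_{n+1}$, and we let $b$ act on it by multiplication by
$b(k) \otimes 1 \otimes 1$. This defines a unital $K_{n+1}$-equivariant homomorphism
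$\rho_n \colon A_n \to \End(E_{n+1})$.

Fix a dense sequence in $A_n$. Let $F_n \subseteq A_n$ be a compact invariant set which
contains $1-p_n$, the image of $F_{n-1}$, and the images of the first $n$ terms of the
dense sequences in $A_1,\ldots,A_n$. Let $\tau_n(a,b)=\int_G \tr(b(g))\,dg$, with $\tr$
normalized. Choose a unital representation $\mu_n \colon A_n \to M_{r_{n+1}}$ which is a
direct sum of $n$ copies of one representation and satisfies
\begin{equation}\label{E_mu}
\|\mu_n(a)\|>\|a\|-\tfrac1n \quad \text{and} \quad
|\tr(\mu_n(a))-\tau_n(a)|<\tfrac1n \qquad (a \in F_n).
\end{equation}
This is possible because $A_n$ is residually finite dimensional (in~(III),
by~\cite{Ch}). Indeed, some representation satisfies the first inequality. To get the
second, add many copies of a sum of point evaluations of the second summand which
approximates Haar measure.

Define $\nu_n \colon A_n \to A_{n+1}$ by
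\[
\nu_n(a)(g)=\bigl(\rho_n(\af_g^{-1}(a)),\ \mu_n(\af_g^{-1}(a))\bigr).
\]
This is a unital equivariant homomorphism. It is injective, since $\rho_n(a,b)=0$
implies $a(1)=0$ and $b(1)=0$. Let $(A,\af)$ be the direct limit, and regard each $A_n$
as a subalgebra of $A$.
\end{cns}

\begin{lem}\label{L_CnsSimple}
In all versions, $A$ is infinite dimensional, simple, separable, and unital, and the
projections $p_n$ are those of a Rokhlin sequence.
\end{lem}

\begin{proof}
A nonzero ideal $J$ contains an element $a$ of norm one in some $A_m$. For large $n$,
this element is within $\frac14$ of $F_n$, so $\mu_n(\af_g^{-1}(a)) \neq 0$ for all $g$
by~\eqref{E_mu}. The second coordinate of $a$ in $A_{n+1}$ then vanishes nowhere, so
$p_{n+1} \in J$. For every $j$, the projection $\rho_j(p_j)$ is full in $\End(E_{j+1})$,
and $\mu_j(p_j) \neq 0$ by~\eqref{E_mu}. Irreducible representations of $A_{j+1}$ factor
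through point evaluations, so $p_j$ is full in $A_{j+1}$. Thus $J=A$. Since
$r_{n+1} \geq n$, the algebra is infinite dimensional.

Let $\ph_n$ be the averaging map $C(G) \to C(G/N_n)$, followed by the inclusion of
$C(G/N_n)$ as the center of $p_nA_n$. These maps are equivariant, unital, and completely
positive, and the range of $\ph_n$ commutes with $A_n$. They are asymptotically
multiplicative because $\bigcup_n C(G/N_n)$ is dense in $C(G)$.
\end{proof}

\begin{lem}\label{L_CnsZ}
In all versions, $A$ is $\cZ$-stable.
\end{lem}

\begin{proof}
By Proposition~2.2 of~\cite{TW}, it suffices to map each prime dimension drop algebra
$Z_{k,l}$ unitally to $A_\infty \cap A'$. So we fix $n \geq kl$ and look for unital
homomorphisms $Z_{k,l} \to A$ which approximately commute, on a given finite set, with a
given finite subset of $A_n$. Note that $Z_{k,l}$ maps unitally to $M_j$ for every
$j \geq kl$.

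For $m \geq n$ let $e_m=(1-p_n)(1-p_{n+1}) \cdots (1-p_m)$, and let $e_{n-1}=1$. Since
$p_j$ is central in $A_j$, these are projections commuting with $A_n$, and
$1-e_m=\sum_{j=n}^m e_{j-1}p_j$. The number $s_j$ and the multiplicity of $\mu_j$ are
divisible by $j$. So $p_jA_{j+1}p_j$ contains a unital copy of $M_j$ commuting with
$A_j$. Cutting these copies down by the projections $e_{j-1}p_j \in A_j$ gives a unital
homomorphism $Z_{k,l} \to (1-e_m)A(1-e_m)$ whose range commutes with $A_n$. It remains to
treat, for one value of $m$, the corner
\[
e_mA_me_m=I_m\bigl(\End(\Lambda_{m-1} \cdots \Lambda_n(E_n) \otimes_{R_n} R_m)\bigr).
\]

If $G$ is not Lie, take $m=n+1$. For $(a,b) \in A_n$, the element $(a,b)e_m$ is the
function $g \mapsto a(g) \otimes 1_{Q_n}$. It commutes with $I_{n+1}(\End(Q_n))$, and we
finish by~\eqref{E_Triv}.

Suppose that $G$ is Lie. By induction, $E_n \cong \ell^2(K_n) \otimes E'$ with trivial
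action on $E'$. Put $B_m=I_m(\End(\ell^2(K_m)))$. The elements of $B_m$ are the matrix
functions
\[
a(g)_{h,h'}=\widehat{a}(gh,h^{-1}h'), \qquad \widehat{a} \in C(G \times K_m).
\]
This identifies $B_m$ with the crossed product $C(G) \rtimes K_m$ by right translation.
Under the isomorphism $\Lambda_m(\ell^2(K_m)) \cong \ell^2(K_{m+1})$, the map
$B_m \to B_{m+1}$ extends $\widehat{a}$ by zero, so it is the inclusion of crossed
products. Thus $e_mA_me_m=B_m \otimes \End(E' \otimes_{R_n} R_m)$, and cutting down by
$e_m$ is the inclusion on $B_n \otimes \End(E')$ and zero on $p_nA_n$.

The limit $B=C(G) \rtimes \bigcup_m K_m$ is a $C(G/\mathbb{T})$-algebra. Each fiber is
$C(\mathbb{T}) \rtimes \bigcup_m K_m$, a Bunce--Deddens algebra, and is $\cZ$-stable. A
separable $C(X)$-algebra with $\cZ$-stable fibers over a finite dimensional compact
metric space is $\cZ$-stable (Theorem~4.6 of~\cite{HRW}). So there are approximately
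central unital homomorphisms $Z_{k,l} \to B$. Since $Z_{k,l}$ is
semiprojective~\cite{ELP}, each can be approximated by one with values in some $B_m$.
Tensoring with $1$ finishes the proof.
\end{proof}

\begin{lem}\label{L_CnsTAF}
In versions (I) and~(II), $A$ is an AH~algebra with a unique tracial state and tracial
rank zero, and $\af$ has the \ntrp.
\end{lem}

\begin{proof}
Each summand of $A_n$ is the endomorphism algebra of a vector bundle over a compact
manifold, possibly with boundary. So $A$ is AH. By the choice of $s_n$ and
by~\eqref{E_mu}, the normalized rank of $1-p_n$ in $A_{n+1}$ is everywhere at most $1/n$.
Let $\tau$ be a tracial state on $A$. Then $\tau(1-p_n) \leq 1/n$ for all $n$. On
$p_{n+1}A_{n+1}$, the trace is integration of $\tr$ against a measure of mass at least
$1-1/(n+1)$. Since $F_n$ and $\tau_n$ are invariant, \eqref{E_mu} gives
\[
|\tau(a)-\tau_n(a)| \leq \frac1n+\frac{2\|a\|}{n+1} \qquad (a \in F_n).
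\]
The sets $F_n$ increase and have dense union, so $\tau$ is unique.

The projections $1-p_n$ are nonzero, so $\tau(K_0(A))$ is dense in $\mathbb{R}$. A simple
unital exact $\cZ$-stable algebra with a unique trace and this property has real rank
zero (Corollary~7.3 of~\cite{Ro}). Since $A$ also has locally finite decomposition rank,
it has tracial rank zero by Theorem~2.1 of~\cite{Wi}. By strict comparison
(Corollary~4.6 of~\cite{Ro}), for each nonzero $x \in A_+$ we have $1-p_n \precsim_A x$
for large $n$. Condition (R4) follows from~\eqref{E_Norm}.
\end{proof}

We turn to the fixed point algebra. It is the direct limit of the algebras
$A_n^\af=\End(E_n)^{K_n} \oplus M_{r_n}$. Let
$\lambda_n \colon A_n^\af \to \End(E_n^{K_n})$ be the restriction of the first coordinate
to the fixed submodule. By~\eqref{E_Fix},
\begin{equation}\label{E_lam}
\begin{split}
E_{n+1}^{K_{n+1}} &= \bigl(E_n^{K_n} \otimes_{R_n} R_{n+1}\bigr) \oplus
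\bigl(V_n^{K_{n+1}} \otimes \C^{r_n} \otimes \C^{s_n} \otimes X_n\bigr), \\
\lambda_{n+1}(\nu_n(a,b)) &= (\lambda_n(a,b) \otimes 1) \oplus
(1 \otimes b \otimes 1 \otimes 1).
\end{split}
\end{equation}
Here $V_n^{K_{n+1}}$ is $\C$ in (I) and~(III), and is zero in~(II).

\begin{lem}\label{L_CnsFix}
In versions (I) and~(III), $p_n$ is full in $A_{n+1}^\af$, and $1-p_n$ has normalized rank
at most $1/n$ in every summand of $A_{n+1}^\af$. The algebras $A^\af$ and $C^*(G,A,\af)$
are simple and stably isomorphic.
\end{lem}

\begin{proof}
The algebra $\End(E_{n+1})^{K_{n+1}}$ is the direct sum of the endomorphism algebras of
the multiplicity modules $\operatorname{Hom}_{K_{n+1}}(\Hi_\sm,E_{n+1})$, for $\sm$ an
irreducible representation of $\Gamma_{n+1}$. As $V_n$ is the regular representation, the
range of $p_n$ in each of these is a sum of at least $s_n$ copies of $X_n$. The range of
$1-p_n$ has rank at most $\rank(\Lambda_n(E_n))=s_n/n$. For the summand $M_{r_{n+1}}$,
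use~\eqref{E_mu}. The last statement now follows from Proposition~\ref{P_Simple}.
\end{proof}

\section{Failure of permanence}\label{S_Non}

With the lemmas of Section~\ref{S_Cns}, the three theorems below prove
Theorem~\ref{T_C}.

\begin{thm}\label{T_I}
In version~(I), $\rc(A^\af)=\infty$, and $A^\af$ has neither stable rank one nor real
rank zero. In particular, $A^\af$ is not $\cZ$-stable or tracially $\cZ$-stable, it does
not have tracial rank at most one, and $\af$ does not have the \trpc.
\end{thm}

\begin{proof}
Put $Y_m=\prod_{j<m} \C P^{jr_js_j}$. For $n<m$, let $\xi_{n,m}$ be the bundle
$\bigoplus_{j=n}^{m-1} \eta_j^{\oplus r_js_j}$ over $Y_m$, and use the same name for its
pullback to $D \times Y_m$. By~\eqref{E_lam}, $E_m^{K_m}$ is the module of sections of
$\theta \oplus \xi_{1,m}$, with $\theta$ the trivial line bundle. By the K\"unneth
formula, the Euler class
\[
e\bigl(\xi_{n,m}^{\oplus n}\bigr)=\prod_{j=n}^{m-1} e(\eta_j)^{nr_js_j}
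\]
is nonzero, since $n \leq j$ in each factor.

Suppose that $1 \precsim_{A^\af} 1_n \otimes p_n$. Then this relation holds over $A_m^\af$
for some $m>n$. Since $\lambda_n(p_n)=0$, it follows from~\eqref{E_lam} that the range of
$\lambda_m(p_n)$ is a subbundle of $\xi_{n,m}$. So $\theta$ embeds in
$\xi_{n,m}^{\oplus n}$, contradicting the Euler class computation. On the other hand,
Lemma~\ref{L_CnsFix} gives $\tau(1_n \otimes p_n) \geq n-1$ for every tracial state $\tau$
on $A^\af$, and all quasitraces on this AH~algebra are traces. Since $n$ is arbitrary,
$\rc(A^\af)=\infty$.

Let $z \in C(D)$ be the coordinate function and let $a=(z,0) \in A_1^\af$. If $A^\af$ had
stable rank one, there would be $m>1$ and an invertible $b \in A_m^\af$ with $\|b-a\|<1$.
Applying $\lambda_m(b)$ to the unit section of $\theta$ gives a nowhere vanishing section
$s$ of $\theta \oplus \xi_{1,m}$ with $\|s-(z,0)\|<1$. Over $\partial D \times Y_m$, the
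segment from $s$ to $(z,0)$ avoids zero. So the relative Euler class determined by $(z,0)$
vanishes in $H^*(D \times Y_m,\partial D \times Y_m)$. But this class is the cross product
of a generator of $H^2(D,\partial D)$ with $e(\xi_{1,m}) \neq 0$, a contradiction.

For real rank zero, take $a=(\operatorname{Re}(z),0)$ and $b$ selfadjoint. The
$\theta$-component of $s$ is then real. Restrict to $[-1,1] \times Y_m$, and repeat the
argument with the oriented real bundle $\mathbb{R} \oplus \xi_{1,m}$ and a generator of
$H^1([-1,1],\{\pm 1\})$.

The remaining statements hold because each property named would give strict comparison
for $A^\af$, as in the proof of Corollary~\ref{C_Nec}.
\end{proof}

\begin{thm}\label{T_II}
In version~(II), $A^\af$ has a character, and neither $A^\af$ nor $C^*(G,A,\af)$ is simple.
The action $\af \otimes \id$ on $A \otimes \mathcal{O}_2 \cong \mathcal{O}_2$ has the
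\ntrp, and its fixed point algebra and crossed product are not simple.
\end{thm}

\begin{proof}
By~\eqref{E_lam}, $E_n^{K_n}=\C$ for all $n$, and the maps $\lambda_n$ are compatible
characters. They define a character of $A^\af$ which vanishes on $p_1 \neq 0$. So $A^\af$
and $A^\af \otimes \mathcal{O}_2$ are not simple.

The isomorphism $A \otimes \mathcal{O}_2 \cong \mathcal{O}_2$ is Kirchberg's absorption
theorem~\cite{KP}. The pairs $(p_n \otimes 1,\ph_n \otimes 1)$ form a Rokhlin sequence.
Condition (R1) holds by pure infiniteness, and (R4) by~\eqref{E_Norm}. For the crossed
products, use Proposition~\ref{P_Simple}.
\end{proof}

\begin{thm}\label{T_III}
In version~(III), $\af$ has the \trpc, but neither $A^\af$ nor $C^*(G,A,\af)$ is
$\cZ$-stable.
\end{thm}

\begin{proof}
Put $R=C^*(\mathbb{F}_2)$. Then $E_n=E_n^0 \otimes R$ for a representation $E_n^0$ of
$\Gamma_n$. The finite dimensional algebras
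$C_n=\End(E_n^0)^{K_n} \oplus M_{r_n} \subseteq A_n^\af$ form an increasing sequence.

Let $y \in (A^\af)_+$ be nonzero. We show that $1-p_n \precsim_{A^\af} y$ for large $n$.
Replacing $y$ by a cutdown of an approximation, we may assume that $y \in A_m^\af$.
By~\eqref{E_Norm}, $p_jy \neq 0$ for some $j \geq m$. This element lies in $M_{r_j}$ and is
dominated by $y$. So there is a nonzero projection $q \in M_{r_j} \subseteq C_j$ with
$q \precsim_{A^\af} y$. By Lemma~\ref{L_CnsFix}, $q$ is nonzero in every summand of
$C_{j+1}$. Hence there is $\delta>0$ such that $q$ has normalized rank at least $\delta$ in
every summand of $C_n$, for all $n>j$. For $n>\max(j,1/\delta)$, Lemma~\ref{L_CnsFix} gives
$1-p_n \precsim_{C_{n+1}} q$. By Theorem~\ref{T_One}, $\af$ has the \trpc.

We now construct a character of $(A^\af)_\infty \cap (A^\af)'$. Let $\gamma_1,\gamma_2$ be
the free generators, and put $w_i=(\gamma_i,1) \in A_1^\af=R \oplus \C$. By~\eqref{E_lam},
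$\lambda_n$ takes values in a matrix algebra $M_{t_n}(R)$, and
\[
\lambda_n(w_i)=\gamma_i \oplus (v_{n,i} \otimes 1)
\]
with $v_{n,i}$ a scalar unitary matrix. Let $M_{t_n}(R)$ act on
$\C^{t_n} \otimes \ell^2(\mathbb{F}_2)$ through the left regular representation, and let
$\Omega$ be the vector $\delta_1$ in the first coordinate. By~\eqref{E_lam} again, the
states $\omega_n=\langle \lambda_n(\cdot)\Omega,\Omega \rangle$ are compatible. They define
a state $\omega$ on $A^\af$.

Let $U_i$ be the product of $\lambda_n(w_i)$ with the image of $\gamma_i$ in the right
regular representation. These unitaries define a representation of $\mathbb{F}_2$ which
fixes $\Omega$. On $\Omega^\perp$ it is the direct sum of the conjugation representation on
$\ell^2(\mathbb{F}_2 \setminus \{1\})$ and, by Fell's absorption principle, a multiple of the
regular representation. Centralizers of nontrivial elements of $\mathbb{F}_2$ are cyclic, so
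this sum is weakly contained in the regular representation. Since $\mathbb{F}_2$ is not
amenable, there is a constant $c$, independent of $n$, such that
\[
\operatorname{dist}(\xi,\C\Omega) \leq c \max_{i=1,2}\|U_i\xi-\xi\|
\]
for all vectors $\xi$. Take $\xi=\lambda_n(a)\Omega$ with $a \in A_n^\af$. Then
$U_i\xi=\lambda_n(w_iaw_i^*)\Omega$, and we obtain
\[
\omega(a^*a)-|\omega(a)|^2 \leq c^2 \max_{i=1,2}\|[w_i,a]\|^2.
\]
By continuity this holds for all $a \in A^\af$.

The limit of $\omega$ along a free ultrafilter is therefore a state $\omega'$ on
$(A^\af)_\infty \cap (A^\af)'$ with $\omega'(a^*a)=|\omega'(a)|^2$ for all $a$. Such a state
is multiplicative. If $A^\af$ were $\cZ$-stable, this algebra would contain $\cZ$ unitally,
and $\cZ$ has no character. So $A^\af$ is not $\cZ$-stable. Neither is the crossed product,
since $\cZ$-stability passes to corners.
\end{proof}

\begin{cor}
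Let $G$ be a second countable compact group, and consider all its actions with the \ntrp{}
on infinite dimensional simple separable unital C*-algebras.
\begin{enumerate}
\item All these actions have simple fixed point algebras, or equivalently simple crossed
products, if and only if $G$ is Lie.
\item All of them have the \trpc{} if and only if $G$ is finite.
\item Any one of the five properties in Corollary~\ref{C_Nec} passes from $A$ to $A^\af$ for
all these actions on stably finite algebras if and only if $G$ is finite.
\end{enumerate}
\end{cor}

\begin{proof}
Part~(1) is Proposition~\ref{P_Simple} and Theorems \ref{T_Simple} and~\ref{T_II}. For (2)
and~(3), combine Corollaries \ref{C_Fin} and~\ref{C_Nec} with Theorem~\ref{T_I}, noting that
the algebra $A$ of version~(I) has all five properties.
\end{proof}

\end{document}
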